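\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_q}
\title{\textbf{Codes defined by forms of arbitrary degree on hermitian varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{flushleft}\textbf{Abstract}\end{flushleft}
Let $X$ be the non-degenerate hermitian variety of $PG(N,q)$, where $q=t^2$ and $t\ge3$. For every even $N$ and every degree $h$, we determine the minimum distance of the functional code $C_h(X)$. If $h=a(q-1)+b$ with $1\le b\le q-1$, and $k=q+1-b$, it equals
$$k\,t^{2N-3-2a}-\min\{b+t-1,\ (t-1)k\}\,t^{N-2}$$
when $2a<N$, and $\lceil kq^{N-2-a}\rceil$ otherwise. For odd $N$ we determine it for all $h\le q$ and all $h>\frac{N-1}{2}(q-1)+t$.\\\\
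\textbf{Keywords:} functional codes, hermitian variety, minimum distance, Reed--Muller codes, polar space.\\\\
\textbf{Mathematics Subject Classification:} 94B27, 14G15, 05B25

\section{Introduction}
The functional code $C_h(X)$ of G.~Lachaud \cite{Lac} is obtained by evaluating the forms of degree $h$ at the rational points of a projective variety $X$. To find its minimum distance is to find how many of these points a hypersurface of degree $h$ can contain without containing them all. For projective space, S\o rensen \cite{So} answered this question in every degree. For hermitian varieties of dimension at least two, the published answers concern small degrees only.

Bose and Chakravarti \cite{BC} treated $h=1$. For the hermitian surface, S\o rensen \cite{SoT} conjectured the answer for $h\le t$. Edoukou \cite{E1} proved it for $h=2$. Beelen, Datta and Homma \cite{BDH} proved it for $h\le t+1$ and asked what happens in higher degree. For $N\ge4$ and $h\le t$, the answer was conjectured by Edoukou \cite{E2} (for $N=4$) and by Edoukou, Ling and Xing \cite{ELX}. This conjecture has been proved for $h=2$ \cite{E2,BDFS} and for $h=3$, $t\ge7$ \cite{DM,M1}. It is listed as open for $h\ge4$ in \cite{M2}.

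The codes $C_h(X)$ remain non-trivial far beyond $h=t$, up to $h=(N-1)(t^2-1)$. Our main result, Theorem \ref{even}, gives the minimum distance in this whole range for every even $N$. It is the analogue for these varieties of S\o rensen's theorem on projective Reed--Muller codes. For odd $N$, Theorem \ref{odd} gives the minimum distance
$$k\,t^{2N-3}-\min\{(h-1)(t-1),\ k\}\,t^{N-2},\qquad k=q+1-h,$$
for all $h\le t^2$, and also covers the upper half of the range. For $h\le t$ the two theorems give the values conjectured in \cite{E2,ELX}. We assume $t\ge3$, since the first formula is false for $t=2$. For odd $N$ we do not settle the intermediate degrees, and we do not classify the words of minimum weight.

The paper is arranged in the following way. Sections 2 and 3 fix the notations and recall what we need on Reed--Muller codes. In Section 4 we construct the extremal words and treat curves and surfaces. Sections 5 and 6 contain the lower bounds. We show that a word of small weight vanishes on a well-placed generator, and that its first derivative along this generator controls its weight. This is not enough for $t-1$ residues of $h$ modulo $q-1$, which require a separate study of the hermitian threefold. Section 7 collects the parameters of the codes.

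Several tools are borrowed. Counting around a generator is used for surfaces in \cite{BDH}. Lemma \ref{fibre} is an instance of the order bound \cite{AG}, which Little \cite{Li} applied to hermitian hypersurfaces. Proposition \ref{surface} uses Reider's method \cite{Re}. Rank two bundles and the Cayley--Bacharach property appear in coding theory in \cite{Bo,GLS}.

\section{Notations}
Let $t\ge3$ be a prime power, $q=t^2$ and $V=\F^{N+1}$. Let $X=X_N$ be the variety $H=x_0^{t+1}+\dots+x_N^{t+1}=0$, and $\perp$ its polarity. Points and subspaces are rational over $\F$. We identify a subspace of $V$ with the corresponding projective subspace. The word \emph{dimension} refers to the vector space, while \emph{point, line, plane} have their projective meaning. We put $\theta_i=(q^i-1)/(q-1)$ and $c_+=\max(c,0)$.

The following facts can be found in \cite{BC,BV}. If $U\subset X$ is a subspace of dimension $n$, then $X\cap U^\perp$ is a cone with vertex $U$ over $X_{N-2n}$. The maximal subspaces of $X$, called \emph{generators}, have dimension $r$, where $N=2r$ or $N=2r-1$. Put $\varepsilon=t^3$ in the first case and $\varepsilon=t$ in the second. A hyperplane of a generator $G$ lies in $\varepsilon$ other generators, called \emph{neighbours} of $G$. Each point of $X\setminus G$ lies in exactly one neighbour of $G$.

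The surface $X_3$ has $(q+1)(t^3+1)$ points and $(t+1)(t^3+1)$ lines. Its plane sections are curves $X_2$, with $t^3+1$ points, or unions of $t+1$ concurrent lines. The threefold $X_4$ has $(q+1)(t^5+1)$ points and $(t^3+1)(t^5+1)$ lines, and at most $t^3+q+1$ points in any plane.

For a form $f$ of degree $h\ge1$, let $S=S(f)$ be the set of points of $X$ where $f\ne0$. A subspace is \emph{empty} if it does not meet $S$. The minimum distance $d_N(h)$ of $C_h(X_N)$ is the least positive value of $|S|$. Unless otherwise stated,
$$h=a(q-1)+b,\qquad 1\le b\le q-1,\qquad k=q+1-b,$$
$$\gamma=\begin{cases}\min\{b+t-1,\ (t-1)k\}&(N\text{ even}),\\ \min\{(b-1)(t-1),\ k\}&(N\text{ odd}),\end{cases}\qquad \delta_N(h)=k\,t^{2N-3-2a}-\gamma\,t^{N-2}.$$

\section{Codes defined on affine and projective spaces}
The degree of a function on $\F^m$ is that of its reduced polynomial, in which all exponents are less than $q$. Let $R_m(\nu)$ be the least weight of a non-zero function of degree at most $\nu$. Products of linear factors show that $R_m(\nu)\le\prod(q-\alpha_i)$ whenever $0\le\alpha_i<q$ and $\sum\alpha_i\le\nu$. In particular $R_m(m(q-1))=1$.

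Part (i) of the next theorem is in \cite{DGM}. Part (ii), due to Erickson, Geil, Rolland and Bruen, is recalled in \cite[\S1]{Le}. Part (iii) is contained in \cite[Theorems 2.1 and 2.3]{Le}.

\begin{theorem}\label{RM}
Let $\nu=a(q-1)+s$ with $0\le a\le m-1$ and $0\le s\le q-2$.
\begin{enumerate}
\item[(i)] $R_m(\nu)=(q-s)q^{m-1-a}$. Up to a scalar and an affine change of coordinates, the words of this weight are $\prod_{i=1}^a(1-w_i^{q-1})\prod_{j=1}^s(w_{a+1}-c_j)$, with distinct $c_j$.
\item[(ii)] For $\nu>0$, the second weight exceeds $R_m(\nu)$ by $(q-2)q^{m-1-a}$ if $s=0$, by $q^{m-1-a}$ if $s=1$, and by $(s-1)q^{m-2-a}$ if $s\ge2$ and $a\le m-2$.
\item[(iii)] A word of weight $R_m(\nu)+1$ is supported in a line if $a=m-1$ and $1\le s\le q-4$, and in a plane if $a=m-2$ and $s=2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{So}]\label{PRM}
If $a\le m-1$, the least positive weight of a form of degree $h$ on $PG(m,q)$ is $kq^{m-1-a}$.
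\end{theorem}

We will use the following remark. If one factor $x_i$ of a monomial is replaced by $x_i^q$, the function does not change. So a form of degree $\mu\ge1$ is also, as a function, a form of degree $\mu+q-1$.

\section{Codes defined by forms on hermitian varieties}
\subsection{First bounds}
\begin{lemma}\label{easy}
We have $d_N(h)\ge kq^{N-2-a}$. For $1\le b\le q-1$,
$$d_2(b)\ge D(b):=\max\{(t+1)(k-t),\ k\}=\delta_2(b).$$
\end{lemma}
\begin{proof}
Since $H$ takes its values in $\mathbb F_t$, the function $f\,(1-H^{t-1})$ has support $S$ in $PG(N,q)$. It is a form of degree $h+q-1$, so Theorem \ref{PRM} gives the first bound, which is trivial for $a\ge N-1$. On the curve, B\'ezout's theorem also gives $|S|\ge t^3+1-b(t+1)=(t+1)(k-t)$.
\end{proof}

\begin{proposition}\label{upper}
\begin{enumerate}
\item[(i)] If $N-2a\ge2$, then $d_N(h)\le\delta_N(h)$. This remains true if we allow $b=q$, $k=1$.
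\item[(ii)] Suppose that $N=2r$ and $a\ge r$, or that $N=2r-1\ge3$ and $h>(r-1)(q-1)+t$. Then $d_N(h)=\lceil kq^{N-2-a}\rceil$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let first $a=0$. Take a pencil of hyperplanes whose axis is non-degenerate. It has $t+1$ tangent members, each with $t^{2N-3}-(-1)^N(t-1)t^{N-2}$ points of $X$ off the axis. Each of the $q-t$ other members has $t^{2N-3}+(-1)^Nt^{N-2}$ such points. Keep the $k$ members with fewest points, and multiply the equations of the $b$ others. This form has weight $\delta_N(b)$.

In general, take $U\subset X$ of dimension $a$, and let $\pi_1=\dots=\pi_a=0$ define $U^\perp$. Take the product just constructed on $U^\perp/U$ and extend its linear factors to $V$. Let $\lambda$ be one of them, and multiply by $\prod(\lambda^{q-1}-\pi_i^{q-1})$. The result has degree $h$, is supported in $U^\perp$, and has weight $q^a\delta_{N-2a}(b)=\delta_N(h)$.

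(ii) We must attain the bound of Lemma \ref{easy}. Let $N=2r$. The construction with $\dim U=r-1$ and $b=q$ gives a form of degree $r(q-1)+1$ whose support is an affine space $G\setminus U$, where $G$ is a generator. Its multiples attain the weight $R_{r-1}(h-r(q-1)-1)=\lceil kq^{N-2-a}\rceil$.

Let $N=2r-1$, and let $u\ne0$ be a linear form on a generator $G$. Apply the same construction to $U=\ker u$ and to $t$ linear forms vanishing on the $t$ other generators through $U$. We get a form of degree $(r-1)(q-1)+t$ which is, up to a scalar, $u^t$ on $G$ and $0$ on $X\setminus G$. Hence a form of degree $h'=h-(r-1)(q-1)$ on $G$ that is divisible by some $u^tv-uv^t$ extends by zero to a word of $C_h(X)$. The bound of Theorem \ref{PRM} on $G$ is attained by a product of linear forms which includes any prescribed $\min(h',q)$ members of a pencil. As $h'\ge t+1$, we may take it divisible by $u^tv-uv^t$. Its weight is $\lceil kq^{N-2-a}\rceil$.
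\end{proof}

\subsection{The hermitian surface}
We use Bogomolov's inequality in the form proved by Langer \cite[Theorem 1]{La}, with zero Higgs field. \emph{Let a smooth projective surface over an algebraically closed field of characteristic $p$ lift to the Witt vectors of length two. Then every slope semistable bundle of rank at most $p$ on it has non-negative discriminant.} In rank two this says $c_1^2\le4c_2$. The Fermat surface $X_3$ does lift.

\begin{proposition}\label{surface}
For $1\le h\le q$,
$$d_3(h)=\max\{t^5-(h-1)(t^3+q-t),\ (q+1-h)(t^3-t)\}.$$
\end{proposition}
\begin{proof}
The upper bound is Proposition \ref{upper}. For $h\le t$ the first term is the larger, and the result is S\o rensen's conjecture, proved in \cite{BDH}. For $h>t$ the maximum is the second term. So put $k=q+1-h$ and suppose that $0<|S|<k(q-t)(t+1)$.

Let $f'$ be a form of degree $e=2(q-1)-h$. The polynomial $ff'(1-H^{t-1})$ has degree less than $4(q-1)$, so its sum over $V$ is zero. Thus $\sum_{v\in S}f(v)f'(v)=0$, and $S$ has the Cayley--Bacharach property for $\mathcal O_X(e)$.

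We now work over $\overline{\mathbb F}_q$. Let $\eta$ be the hyperplane class and $L=e\eta-K_X=(q-t+k)\eta$. The Serre construction \cite[Theorem 5.1.1]{HL}, which rests only on Serre duality, gives a vector bundle
$$0\to\mathcal O_X\to E\to\mathcal I_S(L)\to0.$$
It is unstable, since $4|S|<L^2$. Let $\mathcal O_X(L-B)\subset E$ be a saturated destabilizing line bundle and put $\beta=B\cdot\eta/(t+1)$. Then $2\beta<q-t+k$ and $(L-B)\cdot B\le c_2(E)=|S|$. This line bundle has positive degree, so its map to $\mathcal I_S(L)$ is non-zero. We may therefore take $B$ effective and containing $S$. By the Hodge index theorem,
$$(t+1)\beta(q-t+k-\beta)\le(L-B)\cdot B<(t+1)k(q-t).$$
Together with $2\beta<q-t+k$, this forces $\beta<k$.

A non-empty line of $X$ has at least $k$ points in $S$. The $t+1$ lines through a point of $S$ form a plane section, so one of them has intersection number less than $k$ with $B$. That line is a component of $B$. Hence each point of $S$ lies on at most $t$ lines not contained in $B$. At most $h(t+1)$ lines are empty and fewer than $k(t+1)$ lie in $B$, so at least $(t+1)(t^3-q)$ lines remain. Counting their points in $S$ gives $t|S|\ge k(t+1)(t^3-q)$, a contradiction.
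\end{proof}

\subsection{Cones and generators}
Let $U\subset X$ be an empty subspace of dimension $n$, and $U^\perp=U\oplus V'$. As a function on $U^\perp$,
$$f(u+v)=\sum_{0\le\alpha_i<q}f_\alpha(v)\,u^\alpha .$$
Here $f_\alpha$ is a sum of forms of degrees $h-|\alpha|-i(q-1)$, $i\ge0$. It has no constant term, because $U$ is empty. So $f_\alpha$ is zero if $|\alpha|\ge h$, and otherwise it is a form of degree $h-|\alpha|$ as a function.

\begin{lemma}\label{cone}
\begin{enumerate}
\item[(i)] Let $h-\mu$ be the largest $|\alpha|$ for which $f_\alpha$ is non-zero at some point of $X\cap V'$. Then $|S\cap U^\perp|\ge R_n(h-\mu)\,d_{N-2n}(\mu)$.
\item[(ii)] Let $W$ be an empty hyperplane of a non-empty generator $G'$, and let $f$ have degree $h-\mu$ on the affine space $G'\setminus W$. Then $\mu\ge1$. The number of empty generators through $W$ is at most $\mu(t+1)$ if $N$ is even, and at most $\mu$ if $N$ is odd.
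\end{enumerate}
\end{lemma}
\begin{proof}
(i) There are at least $d_{N-2n}(\mu)$ points $v$ with $f_\alpha(v)\ne0$. Over each of them, $f$ is a non-zero function on $U$ of degree $h-\mu$.

(ii) Take $U=W$. Some $f_\alpha$ of degree $\mu$ is non-zero at the point corresponding to $G'$, and it vanishes at those corresponding to empty generators. Count its zeros on the curve $X_2$, or on the line containing $X_1$.
\end{proof}

\begin{lemma}\label{gen}
Let $r\ge2$. Let $G'$ be a generator for which $c=|S\cap G'|$ is positive and as small as possible. Then
\begin{equation}\label{thin}
c<1+\frac q\varepsilon+\frac{|S|}{\varepsilon q^{r-1}},
\end{equation}
\begin{equation}\label{nbr}
|S|=c(\varepsilon q^{r-1}+1)+\sum_W\Delta(W),\qquad \Delta(W)=\sum_{G''\supset W}\bigl(|S\cap G''|-c\bigr),
\end{equation}
where $W$ runs over the hyperplanes of $G'$ and $G''$ over generators. In particular, if $G'$ has $n_0$ empty neighbours, then $|S|\ge c(\varepsilon q^{r-1}+1-n_0)$.
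\end{lemma}
\begin{proof}
The collinearity graph of $X$ has $\theta_r(\varepsilon q^{r-1}+1)$ vertices, valency $q\theta_{r-1}(\varepsilon q^{r-2}+1)$ and second eigenvalue $q^{r-1}-1$ \cite[\S2.2]{BV}. So the subgraph induced on $S$ has average degree at most $q^{r-1}-1+|S|\theta_{r-1}/\theta_r$. Some $v\in S$ is therefore collinear with fewer than $q^{r-1}+|S|/q$ other points of $S$. A random generator through $v$ contains each of them with probability $1/(\varepsilon q^{r-2}+1)$. This gives \eqref{thin}.

There are $\varepsilon\theta_r$ neighbours of $G'$. A point of $G'$ lies in $\varepsilon\theta_{r-1}$ of them, and any other point of $X$ lies in one. This gives \eqref{nbr}.
\end{proof}

\section{The minimum distance in the case $N$ even and $h$ arbitrary}
In this section $N=2r\ge4$ and $a\le r-1$. We prove that $d_N(h)\ge\delta_N(h)$. After two estimates, we distinguish the cases $a=r-1$ and $a\le r-2$.

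\subsection{The derivative along an empty generator}\label{setup}
Let $G$ be an empty generator. Choose coordinates $(x,y,z)\in\F^r\times\F^r\times\F$ in which
$$H=\sum_i(x_i^ty_i+x_iy_i^t)+z^{t+1},\qquad G=\{x=0,\ z=0\}.$$
Let $x$ run over fixed representatives of the points of $PG(r-1,q)$. Put $s_x(y)=\sum x_i^ty_i$ and $W_x=\ker s_x\subset G$. Complete $s=s_x$ to linear coordinates $(s,w_1,\dots,w_{r-1})$ on $G$. The points of $X\cap W_x^\perp$ outside $G$ form the \emph{fibre}
$$\Phi_x=\{(s,z,w):\ s^t+s+z^{t+1}=0\}.$$
Each of the $t^3$ solutions $(s,z)$ corresponds to a neighbour of $G$. Put $m(x)=|S\cap\Phi_x|$, so that $|S|=\sum m(x)$.

The ring $T=\F[y]/(y_1^q,\dots,y_r^q)$ does not depend on the linear coordinates on $G$. Let $P\in T$ be the class of $\frac{\partial f}{\partial z}(0,y,0)$, which has degree $h-1$. We write $P|W_x$ for its image in $T/(s_x)$.

\begin{lemma}\label{fibre}
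Suppose that $P\ne0$. Compare its monomials by any monomial order on their $w$-parts, and let $s^ew^\alpha$ be the largest. Then
$$m(x)\ge(t+1)(q-t-e)_+\prod_i(q-\alpha_i).$$
\end{lemma}
\begin{proof}
Give $z$ the weight $t$, and give $s,w_i$ the weight $t+1$. To a monomial $z^js^iw^\beta$ attach the pair $\rho=(\text{its weight},\beta)$. Order these pairs first by weight and then by the monomial order. The monomials with $i<t$ have distinct values of $\rho$ and form a basis of $\F[s,z,w]/(s^t+s+z^{t+1})$. For a non-zero element of this ring, let $\rho$ be the value at its leading basis monomial. Then $\rho$ is additive on products.

The basis monomials with $j<q$ and all $\beta_l<q$ form a basis of the functions on $\Phi_x$; call them standard. The reductions $z^q\to z$ and $w_l^q\to w_l$ lower $\rho$. So elements with distinct standard leading monomials are linearly independent as functions on $\Phi_x$.

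The part $f(0,y,0)$ of $f$ is the zero function. The part $zP$ has weight $h(t+1)-1$, and after reduction all other terms have smaller weight. So on $\Phi_x$ the function $f$ is represented by an element with the same $\rho$ as $zs^ew^\alpha$. Multiply it by the monomials $z^js^iw^\beta$ with
$$0\le j\le t,\qquad 0\le i<q-t-e,\qquad 0\le\beta_l<q-\alpha_l .$$
The products have distinct values of $\rho$. Their leading monomials are standard, since the exponent of $z$ is $1+j+(t+1)\lfloor(e+i)/t\rfloor\le q-1$. They are thus independent functions supported in $S\cap\Phi_x$.
\end{proof}

Let $U=\{s'=s''=0\}$ have codimension $2$ in $G$, and let $(s',s'',u)$ be coordinates on $G$. The points $x$ with $U\subset W_x$ form a line $\ell_U$, and $|S\cap U^\perp|=\sum_{x\in\ell_U}m(x)$. If $P\neq0$, the \emph{order} of $\ell_U$ is the least degree in $(s',s'')$ of a monomial of $P$. Put $\psi_j(e)=(t+1)(q-t-e)_+(q-j+e)$. Then $\psi_j(0)=(t^3-t)(q-j)$, and
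\begin{equation}\label{psi}
\psi_j(e)-\psi_j(0)=(t+1)\,e\,(j-t-e)\qquad(0\le e\le q-t).
\end{equation}

\begin{lemma}\label{line}
Let $\ell_U$ have order $j\le q-1$. There are integers $e_x\ge0$, for $x\in\ell_U$, with sum at most $j$ and the following properties.
\begin{enumerate}
\item[(i)] $m(x)\ge R_{r-2}(h-1-j)\,\psi_j(e_x)$, and $P|W_x\ne0$ if $e_x=0$.
\item[(ii)] If $j\ge q-t$, at most one $x$ has $\psi_j(e_x)<\psi_j(0)$.
\item[(iii)] The sum of $\psi_j(e_x)$ over any $q$ points of $\ell_U$ is at least $(q-1)\psi_j(0)+\psi_j(j)$.
\end{enumerate}
If $r=2$, then $e_x$ is the multiplicity of the point $W_x$ as a zero of $P$.
\end{lemma}
\begin{proof}
Let $u^\alpha$ be the largest monomial in $u$ that occurs in $P$, for the graded lexicographic order. Then $|\alpha|=h-1-j$, and its coefficient is a non-zero binary form of degree $j$. Let $e_x$ be the multiplicity of the factor $s_x$ in this form. Replace $(s',s'')$ by a basis $(s_x,w_0)$ of the same space. Lemma \ref{fibre}, with the order that compares $u$-parts first and then powers of $w_0$, gives (i).

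By \eqref{psi}, $\psi_j(e)<\psi_j(0)$ requires $e>j-t$. Two such values give $j\le2t-2<q-t$. This proves (ii), and also (iii) for $j\ge q-t$, where $\psi_j(j)=0$. For $j<q-t$, \eqref{psi} gives $\psi_j(e)\ge\psi_j(0)-(t+1)te$ for $0\le e\le j$, with equality at $e=j$. Summing gives (iii).
\end{proof}

\subsection{The case $a=r-1$}
Here $\delta_N(h)=q^{r-1}D$ with $D=D(b)$. If $k\le t+1$, Lemma \ref{easy} suffices. So let $k\ge t+2$; then $b\le q-t-1$ and $D=t^3+1-b(t+1)$. Suppose that $0<|S|<q^{r-1}D$, and take $G'$ and $c$ as in Lemma \ref{gen}. By \eqref{thin}, $c<1+(q+D)/t^3$. So $c\le2$, and $c=2$ only if $D>t^3-q$.

For a hyperplane $W$ of $G'$, put $\varphi_W(v)=\sum_{w\in W}f(v+w)$ for $v\in W^\perp$. Only the monomial $(w_1\cdots w_{r-1})^{q-1}$ contributes to this sum, so $\varphi_W$ is a form of degree $b$ on the plane $W^\perp/W$. Let $n(W)$ be the number of points of $S\cap W^\perp$ outside $G'$. If $\varphi_W$ is non-zero at some point of the curve $X_2$, then $n(W)\ge D-1$ by Lemma \ref{easy}.

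\paragraph{(i) $S\cap G'=\{p_1,p_2\}$.}
We claim that $n(W)\ge D-1$ unless $W$ contains both points. If $W$ contains exactly one, then $\varphi_W\ne0$ at the point $G'/W$. It remains to consider a $W$ containing neither, for which $\varphi_W$ vanishes at all points of $X_2$. Then each non-empty generator through $W$ has at least two points in $S$. Take a linear form $\lambda$ with $\lambda(p_1)\ne0=\lambda(p_2)$. Summing $\lambda f$ over $W$ gives a form of degree $b+1$ that is non-zero at $G'/W$. Hence $n(W)\ge2(D-t-2)\ge D-1$, as claimed. As $D\ge q+1$, we obtain $|S|\ge(q^{r-1}+q^{r-2})(D-1)\ge q^{r-1}D$, a contradiction.

\paragraph{(ii) $S\cap G'=\{p\}$.}
For the $q^{r-1}$ hyperplanes $W\not\ni p$ we have $\varphi_W\ne0$ at $G'/W$. One of them must have $n(W)=D-1$. For this $W$, the form $\varphi_W$ has exactly $b(t+1)$ rational zeros on $X_2$. They correspond to empty generators, and they are simple by B\'ezout's theorem.

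Let $G$ be one of these generators, and use the coordinates of \S\ref{setup}, with $W=W_{x_0}$. The zero of $\varphi_W$ at $G/W$ is simple, so $s^{b-1}z$ occurs in $\varphi_W$. This means that $s^{b-1}(w_1\cdots w_{r-1})^{q-1}$ occurs in $P$. Hence $s_{x_0}^tP\ne0$ in $T$.

Now $s_x^t=\sum x_iy_i^t$ is \emph{linear} in $x$. So $s_x^tP\ne0$ for at least $q^{r-1}$ points $x$. For such an $x$, the least exponent $e$ of $s_x$ in $P$ satisfies $b-1\le e\le q-t-1$. In Lemma \ref{fibre}, with a graded order, $\prod(q-\alpha_i)\ge1+\sum(q-1-\alpha_i)=e-b+2$. Therefore
$$m(x)\ge(t+1)(q-t-e)(e-b+2)\ge(t+1)(q-t-b+1)=D.$$
So $|S|\ge q^{r-1}D$, again a contradiction.

\subsection{The case $a\le r-2$}
Put $\omega=kq^{r-2-a}=R_{r-1}(h-1)$ and $g=(t^3-t)\omega$. By Theorem \ref{PRM}, every non-empty generator has at least $\omega$ points in $S$. We suppose that
\begin{equation}\label{hyp}
0<|S|<\delta_N(h)=\omega t^{N+1}-\gamma q^{r-1}.
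\end{equation}

\subsubsection{Choice of a generator}
\begin{lemma}\label{choice}
There is a generator $G'$ with $|S\cap G'|=\omega$, and a hyperplane $W$ of $G'$ that lies in two empty generators. If $k\le t$, we may also require $|S\cap W^\perp|<g+2\omega$.
\end{lemma}
\begin{proof}
Take $G'$, $c$ and $n_0$ as in Lemma \ref{gen}. By \eqref{hyp}, $c\le\omega+1$ and $n_0>0$. So $G'$ has an empty hyperplane, and Theorem \ref{RM} applies to $f$ on its complement, with $m=r-1$ and $s=b-1$.

Suppose that $c=\omega+1$. Then $cn_0>t^{N+1}$. By Theorem \ref{RM}(ii) there are two possibilities. In both, $\mu$ is the integer attached to an empty hyperplane in Lemma \ref{cone}(ii).
\begin{itemize}
\item $a=r-2$ and $b\ge2$. Here $c=k+1$ and $t^{N+1}=t^5q^a$. By Theorem \ref{RM}(i), $\mu\le2$, and $\mu=2$ only if $S\cap G'$ is collinear. If it is collinear, there are $(b-1)q^a$ empty hyperplanes, and
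$$cn_0\le2(t+1)(k+1)(b-1)q^a\le\tfrac12(t+1)(q+1)^2q^a<t^5q^a.$$
If not, then $k\le3$ by Theorem \ref{RM}(iii), and $cn_0\le4(t+1)q^{r-1}<t^5q^a$.
\item $a=r-3$ and $b=3$. Here $c=(q-1)^2$ and $\mu=1$. The set $S\cap G'$ lies in a plane and omits $3q$ of its points, so it misses at most three of its lines. Hence $cn_0\le3(t+1)q^{a+2}<t^7q^a=t^{N+1}$.
\end{itemize}
Both are impossible, so $c=\omega$.

By Theorem \ref{RM}(i), $S\cap G'$ spans a subspace of codimension $a$ in $G'$ and misses exactly $b$ hyperplanes of this span. So $G'$ has $bq^a$ empty hyperplanes, and only these can have $\Delta(W)<0$. By \eqref{nbr} and \eqref{hyp}, one of them has
$$\Delta(W)<-\frac{\gamma q^{r-1}}{bq^a}=-\omega\,\frac{\gamma q}{kb}\le-\omega .$$
It therefore lies in two empty generators. If $k\le t$, then $\gamma=(t-1)k$ and $\Delta(W)<-(t-1)\omega$. In that case $|S\cap W^\perp|=(t^3+1)\omega+\Delta(W)<g+2\omega$.
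\end{proof}

Let $G$ be one of these two empty generators. We use the notations of \S\ref{setup}, with $W=W_{x_0}$.

On any fibre $\Phi_x$, the function $f$ has degree at most $h-1$ in $w$. Its part of degree $h-1$ has the form $Q(w)+z\,(P|W_x)$. If the fibre contains an empty generator, with $z=z_1$, this part is $(z-z_1)(P|W_x)$. If it also contains a generator with exactly $\omega$ points of $S$, then Theorem \ref{RM}(i) shows that, in suitable coordinates and up to a non-zero scalar,
\begin{equation}\label{pure}
P|W_x=w_1^{q-1}\cdots w_a^{q-1}w_{a+1}^{b-1}.
\end{equation}
In particular \eqref{pure} holds at $x_0$.

\subsubsection{The case $k\ge t+1$}\label{large}
The lines through $x_0$ are the $\ell_U$ with $U=\ker\lambda$, where $\lambda$ is a non-zero linear form on $W_{x_0}$. By \eqref{pure} they are of three types.
\begin{center}
\begin{tabular}{|c|l|c|c|}\hline
Type & $\lambda$, up to a scalar & Number & Order $j$\\\hline
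I & outside $\langle w_1,\dots,w_{a+1}\rangle$ & $\theta_{r-1}-\theta_{a+1}$ & $0$\\
II & in $w_{a+1}+\langle w_1,\dots,w_a\rangle$ & $q^a$ & $\le b-1$\\
III & in $\langle w_1,\dots,w_a\rangle$ & $\theta_a$ & $\le q-1$\\\hline
\end{tabular}
\end{center}
For such a line $\ell$, put $M(\ell)=\sum_{x\in\ell,\,x\ne x_0}m(x)$ and
\begin{equation}\label{Rj}
R^{(j)}=R_{r-2}(h-1-j)=\begin{cases}(k+j)\,q^{r-3-a}&(j\le b-1),\\ (j-b+2)\,q^{r-2-a}&(j\ge b-1).\end{cases}
\end{equation}
On each of the two intervals, the expression $R^{(j)}\psi_j(0)$ is concave in $j$ and equals $g$ at both ends. So $R^{(j)}\psi_j(0)\ge g$. In the same way, $R^{(j)}\psi_j(j)\ge q^{r-1-a}(t+1)(k-t)_+$ for $j\le b-1$. For the three types, Lemma \ref{line} now gives respectively
$$M(\ell)\ge qg,\qquad M(\ell)\ge(q-1)g+q^{r-1-a}(t+1)(k-t)_+,\qquad M(\ell)\ge(q-1)g .$$
Also $m(x_0)\ge g$ by Lemma \ref{fibre}. Adding up,
\begin{equation}\label{first}
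|S|\ge g(\theta_r-\theta_{a+1})+q^{r-1}(t+1)(k-t)_+=\omega t^{N+1}-q^{r-1}\bigl(tk-(t+1)(k-t)_+\bigr).
\end{equation}
If $k\ge t+1$, the right side is $\delta_N(h)$, which contradicts \eqref{hyp}. If $k\le t$, the inequality \eqref{first} still holds, but it falls short of $\delta_N(h)$ by $kq^{r-1}$.

\subsubsection{The case $k\le t$ and $N=4$}\label{three}
Here $h=b$ and $2\le k\le t$. Put $A=t^5-t^3+q$, so that $\delta_4(b)=kA$. By descending induction on $k$, starting from \S\ref{large}, we may assume $d_4(b-1)=(k+1)A$. By \eqref{hyp} and \eqref{first},
\begin{equation}\label{range}
kt^3(q-1)\le|S|<kA .
\end{equation}

Call $p\in X\setminus S$ \emph{dead} if $p^\perp$ is empty. For any $p\in X\setminus S$, the differential of $f$ at $p$ induces a linear form $\xi_p$ on the plane $p^\perp/p$. The lines of $X$ through $p$ are the points of a curve $X_2$ in this plane, and the empty ones are zeros of $\xi_p$. Call $p$ \emph{simple} if $\xi_p=0$ defines a secant of this curve. Call it \emph{flat} if, in addition, the $t+1$ corresponding lines are empty.

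\paragraph{(i) An empty line of $X$ through a simple point contains a dead point.}
Let $G$ be this line, $p$ the simple point, and $P$ the binary form of \S\ref{setup} for this $G$. Then $P(p)\ne0$, for otherwise $\xi_p$ would be zero or would define the tangent at $G/p$. Apply Lemma \ref{line} with $j=b-1\ge q-t$. At least $q$ points $x$ have $m(x)\ge k(t^3-t)$. By Lemmas \ref{cone}(i) and \ref{easy}, a non-zero $m(x)$ is at least $(q-b+\mu)(q+1-\mu)\ge qk$, where $1\le\mu\le b$. Since $qk(t^3-t)+qk=kA$, some $m(x)$ is zero. The point $W_x$ is dead. As $\psi_j(e_x)=0$, it is a zero of $P$ of multiplicity at least $q-t$.

\paragraph{(ii) A flat point lies in an empty non-tangent hyperplane.}
The $t+1$ empty lines through a flat point $p$ span an empty plane. The hyperplanes through this plane are $p^\perp$ and $q$ non-tangent ones. The first has at least $k(t^3-t)$ points in $S$, on the other lines through $p$. If none of the others were empty, Proposition \ref{surface} would give $|S|\ge(q+1)k(t^3-t)>kA$.

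\paragraph{(iii) There are at least two empty non-tangent hyperplanes.}
Let $n_1$ be the number of empty lines of $X$. Let $\Sigma$ be the sum of $|S\cap L|-k\ge0$ over the non-empty lines $L$ of $X$. Counting incidences,
$$(t^3+1)|S|=k\bigl((t^3+1)(t^5+1)-n_1\bigr)+\Sigma,$$
so \eqref{range} gives $kn_1-\Sigma>k(t^3+1)(t^3-q+1)$.

For $p\in X\setminus S$, let $i_p$ be the number of empty lines of $X$ through $p$. Let $\sigma_p$ be the number of non-empty ones on which $\xi_p$ vanishes. On these $f$ has a multiple zero at $p$, so $\Sigma\ge\sum\sigma_p$.

A point of $S$ lies on exactly one line of $X$ meeting a given empty line. By Lemma \ref{cone}(ii), a non-empty line meets at most $b(t+1)$ empty ones. Therefore
$$n_1|S|\le k\sum_pi_p(t^3+1-i_p)+b(t+1)\Sigma .$$
Using the lower bound in \eqref{range} and $b\le q-1$, we get $kn_1-\Sigma\le\sum\tau_p$, where
$$\tau_p=\frac{k\,i_p(t^3+1-i_p)}{t^3(q-1)}-\Bigl(1-\frac{t+1}{t^3}\Bigr)\sigma_p .$$
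If $p$ is flat, then $\tau_p=k(t+1)/q$. In the other cases $\tau_p\le k/(q-1)$:
\begin{itemize}
\item if $\xi_p$ is zero, then $\sigma_p=t^3+1-i_p$ and $ki_p<\frac12t^3(q-1)$, so $\tau_p\le0$;
\item if $\xi_p$ defines a tangent, then $i_p\le1$;
\item if $p$ is simple but not flat, then $i_p\le t$ and $\sigma_p\ge1$, so $\tau_p-\frac k{q-1}\le\frac k{t+1}-1+\frac{t+1}{t^3}<0$.
\end{itemize}
If there were at most $(q+1)(t^3+1)$ flat points, we would obtain
$$t^3-q+1<\frac{(q+1)(t+1)}q+\frac{(q+1)(t^5+1)}{(q-1)(t^3+1)}\le\frac{10}9(t+1)+\frac54q,$$
which is false for $t\ge3$. So the flat points do not all lie in one non-tangent hyperplane. By (ii) there are two distinct empty non-tangent hyperplanes $\Pi=\{\pi=0\}$ and $\Pi'=\{\pi'=0\}$. Put $\Omega=\Pi\cap\Pi'$.

A form of degree at most $b$ which vanishes on more than $b(t+1)$ lines of $X_3$ vanishes on that surface. Hence $f\equiv\pi f_1\equiv\pi'f_2\pmod H$, with $f_1,f_2$ of degree $b-1$. The form $f_2$ vanishes on every empty line of $X$ not contained in $\Pi'$, and so on $X\cap\Pi$. Likewise $f_1$ vanishes on $X\cap\Pi'$. But $f_1$ does not vanish on $X\cap\Pi$, since otherwise $|S|=|S(f_1)|\ge(k+1)A$.

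\paragraph{(iv) At most $t+1$ dead points lie in $\Pi\setminus\Omega$.}
For such a point $y$, the plane $E_y=y^\perp\cap\Pi'$ is non-degenerate, and $f_2$ vanishes at the points of $X\cap E_y$. Also $E_y\ne\Omega$, since $\Pi\ne y^\perp$. Suppose that two of the planes $E_y$ are distinct. Together with $\Omega$, they give at least $3(t^3+1)-3(t+1)$ zeros of $f_2$ on $X\cap\Pi'$. Then
$$|S|=|S(f_2)|-|S(f_2)\cap\Pi'|\ge(k+1)A-(q+1)(t^3+1)+3(t^3-t)>kA .$$
So all $E_y$ are one plane $E$, and the points $y$ lie on the secant $E^\perp$. Call them \emph{stray} points.

\paragraph{(v) Conclusion.}
A point of $X\cap\Pi$ where $f_1\ne0$ is simple. So, by (i), each line of $X\cap\Pi$ on which $f_1$ is not identically zero contains a dead point. There are at least $(t+1)(t^3+2-b)>(t+1)^2$ such lines. Choose one, $G$, with no stray point. It is not contained in $\Omega$, because $f_1$ vanishes on $X\cap\Omega$. So its dead point $y$ is the point $G\cap\Omega$. On $G$, the form $P$ is a non-zero scalar multiple of $f_1$. By (i), $f_1$ has at most $b-1-(q-t)=t-k$ zeros on $G\setminus\{y\}$, counted with multiplicity.

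Let $Z$ be the set of points of $X\cap\Omega$ that are neither dead nor in $y^\perp$. For $p\in Z$, the line of $X$ through $p$ meeting $G$ lies in $\Pi$. It meets $G$ away from $y$, and meets $\Omega$ only in $p$. Either $f_1$ vanishes on it, or it contains a stray point. At most $t-k$ lines are of the first kind, and at most $t+1$ of the second. So $|Z|\le2t-1$.

Let $v\in S$. The line $L=v^\perp\cap\Omega$ contains no dead point, and $v$ lies in the plane $L^\perp$.

If $\Omega$ is non-degenerate, then $L\cap X\subset Z$. This leaves at most $2t-1$ tangents and one secant for $L$. Hence $|S|\le2t(t^3+q+1)$.

Otherwise $X\cap\Omega$ consists of $t+1$ lines through a point $p_0$, and $p_0\ne y$ as $G\not\subset\Omega$. Either $v\in p_0^\perp$, or $L$ contains $t$ points of $Z$. At most two lines do so, since $3t-3>2t-1$. Hence $|S|\le q(t^3+1)+2(t^3+q+1)$.

For $t\ge3$ both bounds are less than $2t^3(q-1)$. This contradicts \eqref{range}.

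\subsubsection{The case $k\le t$ and $N\ge6$}
We return to the generator $G$ chosen after Lemma \ref{choice}, but change $x_0$. Among the points $x$ with $P|W_x\ne0$, let $x_0$ now minimize $m(x)$. By Lemmas \ref{fibre} and \ref{choice}, $m(x_0)=g+\sigma$ with $0\le\sigma<2\omega$.

The fibre $\Phi_{x_0}$ contains an empty generator, because $m(x_0)<t^3\omega$. It contains at least $t^3-t$ non-empty ones, because $P|W_{x_0}\ne0$. One of these has exactly $\omega$ points in $S$. Indeed $b\ge q-t+1$, so by Theorem \ref{RM}(ii) any larger weight exceeds $\omega$ by at least $2\omega/(t^3-t)$; for $a=r-2$ this is clear, as $\omega=k\le t$. Thus \eqref{pure} holds at $x_0$, and the table of \S\ref{large} applies. Lines of type I still have $M(\ell)\ge qg$.

\paragraph{(i) Lines of type II.}
By \eqref{pure}, $f$ has degree at least $a(q-1)=h-b$ along some coset of $U$ in the fibre $\Phi_{x_0}$. So $\mu\le b$ in Lemma \ref{cone}(i). By \S\S\ref{large} and \ref{three}, $d_4(\mu)\ge(q+1-\mu)A$. With \eqref{Rj} this gives
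$$m(x_0)+M(\ell)=|S\cap U^\perp|\ge(k+\mu-1)(q+1-\mu)\,q^{r-3-a}A\ge\omega A=q(g+\omega).$$

\paragraph{(ii) Lines of type III.}
We claim that $M(\ell)\ge(q-1)(g+\sigma)$. Let $j$ be the order of $\ell$. If $j=0$, then $M(\ell)\ge qg\ge(q-1)(g+2\omega)$. If $1\le j\le b-2$, then
$$R^{(j)}\psi_j(0)\ge g\,\frac{(k+1)(q-1)}{kq}\ge g+2\omega,$$
and Lemma \ref{line}(iii) applies.

Let $j\ge b-1$, so that $j\ge q-t\ge2t$. If $e_x=0$, then $m(x)\ge g+\sigma$ by the choice of $x_0$. If $1\le e_x<j-t$, then \eqref{psi} gives
$$\psi_j(e_x)-\psi_j(0)\ge(t+1)(j-t-1)\ge2(q-j),$$
whence $m(x)\ge g+2\omega$. At most one $x$ has $e_x\ge j-t$, unless $j=2t$ and two points have $e_x=t$. In that case these two contribute at least $2g\ge g+\sigma$, and one of them may be $x_0$. The claim follows in all cases.

\medskip
We add the contributions of $x_0$ and of the three types. The coefficient of $g+\sigma$ is $1-q^a+(q-1)\theta_a=0$, so
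$$|S|\ge(\theta_{r-1}-\theta_{a+1})qg+q^{a+1}(g+\omega)=\omega t^{N+1}-(t-1)kq^{r-1}=\delta_N(h).$$
This contradicts \eqref{hyp} and finishes the last case.

\subsection{The answer in all degrees}
Lemma \ref{easy}, Proposition \ref{upper} and the cases above prove the following.

\begin{theorem}\label{even}
Let $q=t^2$ with $t\ge3$, let $N\ge2$ be even, and let $X$ be the non-degenerate hermitian variety of $PG(N,q)$. Let $h=a(q-1)+b$ with $a\ge0$ and $1\le b\le q-1$, and put $k=q+1-b$. The minimum distance of $C_h(X)$ is
$$d_N(h)=\begin{cases}
k\,t^{2N-3-2a}-\min\{b+t-1,\ (t-1)k\}\,t^{N-2}&\text{if }a<N/2,\\
k\,q^{N-2-a}&\text{if }N/2\le a\le N-2,\\
1&\text{if }a\ge N-1.
\end{cases}$$
\end{theorem}

\section{The minimum distance in the case $N$ odd}
Let $N=2r-1\ge5$ and $2\le h\le q$. In this section $b=h$, $k=q+1-h$ and $\omega=kq^{r-2}$. We suppose that
$$0<|S|<\omega t^N-\gamma t^{N-2}=k\,t^{2N-3}-\gamma\,t^{N-2}.$$

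Take $G'$, $c\ge\omega$ and $n_0$ as in Lemma \ref{gen}. Then $n_0>0$. For an empty hyperplane of $G'$, the integer $\mu$ of Lemma \ref{cone}(ii) is its multiplicity as a factor of $f$ on $G'$. So $n_0\le h$, and
$$(c-\omega)(t^N+1-h)<\omega(h-1).$$
If $c>\omega$, Theorem \ref{RM}(ii) gives $c-\omega\ge\frac12(h-1)q^{r-3}$. Then $t^N+1-h<2kq$, which is false. Hence $c=\omega$.

Let $G$ be an empty neighbour of $G'$. We use the coordinates of \S\ref{setup} without $z$, and put $G\cap G'=W_{x_0}$. Each fibre now consists of $t$ affine spaces. Write
$$f=\sum x_iP_i(y)+(\text{terms of higher degree in }x),\qquad P_x=\sum x_iP_i .$$
On each affine space of $\Phi_x$, the part of $f$ of degree $h-1<q$ is $P_x|W_x$. So $m(x)\ge t\omega$ whenever $P_x|W_x\ne0$. By Theorem \ref{RM}(i), $P_{x_0}|W_{x_0}$ is a non-zero scalar multiple of $\lambda^{h-1}$, for a linear form $\lambda$.

Consider the $\theta_{r-1}$ lines $\ell_U$ through $x_0$. Let first $U\ne\ker\lambda$. Then $P_x|U$ is linear in $x$ and non-zero at $x_0$. So at least $q-1$ other points of $\ell_U$ have $m(x)\ge t\omega$.

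For $U=\ker\lambda$, Lemma \ref{cone}(i) gives $|S\cap U^\perp|\ge(k-1+\mu)q^{r-3}d_3(\mu)$ for some $\mu$ with $1\le\mu\le h$. Let $\phi(\mu)$ be either of the two affine functions in Proposition \ref{surface}. The product $(k-1+\mu)\phi(\mu)$ is concave, and it is at least $q\phi(h)$ at $\mu=1$ and at $\mu=h$. So
$$|S\cap U^\perp|\ge q^{r-2}d_3(h)=q^{r-2}(kt^3-\gamma t).$$
Altogether
$$|S|\ge(\theta_{r-1}-1)(q-1)t\omega+q^{r-2}(kt^3-\gamma t)=\omega t^N-\gamma t^{N-2},$$
a contradiction. The case $h=1$ is in \cite{BC}. With Propositions \ref{upper} and \ref{surface} we obtain:

\begin{theorem}\label{odd}
Let $t\ge3$ and let $N\ge3$ be odd. For $1\le h\le q$,
$$d_N(h)=(q+1-h)\,t^{2N-3}-\min\{(h-1)(t-1),\ q+1-h\}\,t^{N-2}.$$
For $h>\frac{N-1}2(q-1)+t$, we have $d_N(h)=\lceil kq^{N-2-a}\rceil$, with $a$ and $k$ as in Theorem \ref{even}.
\end{theorem}

\section{The parameters of the codes $C_h(X)$}
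\begin{theorem}
Let $t\ge3$, $N\ge3$ and $1\le h\le q-1$. The code $C_h(X_N)$ has length $\theta_r(\varepsilon q^{r-1}+1)$, dimension
$$\binom{N+h}{N}-\binom{N+h-t-1}{N},$$
where the second term is omitted for $h\le t$, and minimum distance $\delta_N(h)$. The minimum is attained by $h$ hyperplanes of a pencil with non-degenerate axis.
\end{theorem}
\begin{proof}
Only the dimension remains to be proved. We must show that a form of degree $h$ vanishing at all points of $X_N$ is a multiple of $H$. For $N=3$ it vanishes on more than $h(t+1)$ lines. For $N>3$ it vanishes, by induction, on every non-tangent hyperplane section, and there are more than $h$ of these.
\end{proof}

For example, let $t=3$ and $N=4$, so that the length is $2440$. Theorem \ref{even} gives the following values of $d_4(8a+b)$.
\begin{center}
\begin{tabular}{|c|cccccccc|}\hline
$b$&1&2&3&4&5&6&7&8\\\hline
$a=0$&2160&1908&1656&1404&1152&900&675&450\\
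$a=1$&216&180&144&108&72&36&27&18\\
$a=2$&9&8&7&6&5&4&3&2\\\hline
\end{tabular}
\end{center}

\begin{remark}
Theorem \ref{even} is false for $t=2$. On $X_4$ over $\mathbb F_4$, the form $x_0x_1x_2$ has weight $9\cdot6=54$, while $\delta_4(3)=56$.
\end{remark}

\begin{remark}
For $N=2r-1$ we have not determined $d_N(h)$ when $q<h\le(r-1)(q-1)+t$. If $a\le r-2$, then \eqref{thin}, Theorem \ref{PRM} and Proposition \ref{upper} give
$$k\,t^{2N-3-2a}-(t+1)t^N<d_N(h)\le\delta_N(h).$$
\end{remark}

\begin{thebibliography}{99}
\bibitem{AG} H. E. Andersen, O. Geil, Evaluation codes from order domain theory, Finite Fields Appl. 14 (2008), 92--123.
\bibitem{BDFS} D. Bartoli, M. De Boeck, S. Fanali, L. Storme, On the functional codes defined by quadrics and Hermitian varieties, Des. Codes Cryptogr. 71 (2014), 21--46.
\bibitem{BDH} P. Beelen, M. Datta, M. Homma, A proof of S\o rensen's conjecture on Hermitian surfaces, Proc. Amer. Math. Soc. 149 (2021), 1431--1441.
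\bibitem{BC} R. C. Bose, I. M. Chakravarti, Hermitian varieties in a finite projective space $PG(N,q^2)$, Canad. J. Math. 18 (1966), 1161--1182.
\bibitem{Bo} A. Bouganis, Error correcting codes over algebraic surfaces, Lecture Notes in Comput. Sci. 2643, Springer, 2003, 169--179.
\bibitem{BV} A. E. Brouwer, H. Van Maldeghem, Strongly Regular Graphs, Cambridge University Press, 2022.
\bibitem{DM} M. Datta, S. Manna, Maximum number of points on an intersection of a cubic threefold and a non-degenerate Hermitian threefold, arXiv:2406.07326.
\bibitem{DGM} P. Delsarte, J.-M. Goethals, F. J. MacWilliams, On generalized Reed--Muller codes and their relatives, Information and Control 16 (1970), 403--442.
\bibitem{E1} F. A. B. Edoukou, Codes defined by forms of degree 2 on hermitian surfaces and S\o rensen's conjecture, Finite Fields Appl. 13 (2007), 616--627.
\bibitem{E2} F. A. B. Edoukou, Codes defined by forms of degree 2 on non-degenerate Hermitian varieties in $\mathbb P^4(\F)$, Des. Codes Cryptogr. 50 (2009), 135--146.
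\bibitem{ELX} F. A. B. Edoukou, S. Ling, C. Xing, Structure of functional codes defined on non-degenerate Hermitian varieties, J. Combin. Theory Ser. A 118 (2011), 2436--2444.
\bibitem{GLS} L. Gold, J. Little, H. Schenck, Cayley--Bacharach and evaluation codes on complete intersections, J. Pure Appl. Algebra 196 (2005), 91--99.
\bibitem{HL} D. Huybrechts, M. Lehn, The Geometry of Moduli Spaces of Sheaves, 2nd ed., Cambridge University Press, 2010.
\bibitem{Lac} G. Lachaud, Number of points of plane sections and linear codes defined on algebraic varieties, in Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, 1996, 77--104.
\bibitem{La} A. Langer, Bogomolov's inequality for Higgs sheaves in positive characteristic, Invent. Math. 199 (2015), 889--920.
\bibitem{Le} E. Leducq, Second weight codewords of generalized Reed--Muller codes, Cryptogr. Commun. 5 (2013), 241--276; numbering as in arXiv:1203.5244.
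\bibitem{Li} J. B. Little, The ubiquity of order domains for the construction of error control codes, Adv. Math. Commun. 1 (2007), 151--171.
\bibitem{M1} S. Manna, Maximum number of points of intersection of a non-degenerate Hermitian variety and a cubic hypersurface, arXiv:2504.13106.
\bibitem{M2} S. Manna, Functional codes arising from rank $n$ Hermitian varieties and hypersurfaces in low dimensions, arXiv:2605.23221.
\bibitem{Re} I. Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces, Ann. of Math. 127 (1988), 309--316.
\bibitem{So} A. B. S\o rensen, Projective Reed--Muller codes, IEEE Trans. Inform. Theory 37 (1991), 1567--1576.
\bibitem{SoT} A. B. S\o rensen, Rational points on hypersurfaces, Reed--Muller codes and algebraic-geometric codes, Ph.D. thesis, Aarhus, 1991.
\end{thebibliography}
\end{document}
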